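\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\defn}{\textbf}
\newcommand{\A}{\mathbb A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\Sig}{\mathbf\Sigma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}

\title{Equivalence relations structurable by a single structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one countable structure can do the work of an arbitrary infinitary theory in structuring countable Borel equivalence relations, as long as the relations do not split as free products. For every $L_{\omega_1\omega}$-sentence $\sigma$ we build a countable structure $\A_\sigma$ that structures every aperiodic relation reducible to a $\sigma$-structurable one and, modulo null sets, no other freely indecomposable ergodic measure-preserving relation. Some such restriction is necessary: we exhibit elementary classes that no Scott sentence axiomatizes, even up to reducibility. The aperiodic treeable relations, however, are axiomatized by a Scott sentence. As our main application, we prove that the countable structures that structure every aperiodic (or every compressible) countable Borel equivalence relation form a $\Sig^1_2$-complete set. So universality, unlike smoothness, has no model-theoretic characterization simpler than its definition. These results answer several questions of Chen and Kechris.
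\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{(A)} Let $E$ be a countable Borel equivalence relation on a standard Borel space, and let $\sigma$ be a \defn{theory}, meaning an $L_{\omega_1\omega}$-sentence in a countable relational language. Then $E$ is \defn{$\sigma$-structurable} if its classes can be made into models of $\sigma$ in a Borel way. Chen and Kechris \cite{CK} call the class $\E_\sigma$ of all such $E$ an \defn{elementary class}. It has a universal member $E_{\infty\sigma}$, and its closure under Borel reducibility is denoted by $\E_\sigma^r$.

A basic case is that in which every class must carry a copy of one fixed countable structure $\A$, so that $\sigma$ is a Scott sentence of $\A$. We then write $\E_\A$ and $E_{\infty\A}$, and call the class $\E_\A$ \defn{Scott axiomatizable}. This case looks very special. A theory may have continuum many models, and may require each point to carry a real number subject to arbitrary Borel constraints. A single structure has only countably many orbits of tuples, so it cannot display such data.

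The known results suggest that $\E_\A$ is governed by the model theory of $\A$. All members of $\E_\A$ are smooth exactly when $\A$ has a finite nonempty definable subset \cite[Theorem~1.10]{CK}. At the other extreme, Marks deduced from \cite{AFP} that if $\A$ has trivial definable closure, then $\E_\A$ contains all aperiodic relations \cite[Theorem~1.11]{CK}. In \cite[Section~9.3]{CK}, Chen and Kechris ask:
\begin{itemize}
\item Is every elementary class of aperiodic, or of compressible, relations Scott axiomatizable? Is the class of aperiodic treeable relations?
\item Does Marks's theorem have a converse? What is the model-theoretic characterization of the structures $\A$ that structure every compressible relation, equivalently, for which $E_{\infty\A}$ is universal?
\end{itemize}

Our main theorem says that single structures are almost as expressive as arbitrary theories. Call an ergodic, non-hyperfinite, probability measure-preserving (p.m.p.) relation \defn{indecomposable} if it has no essential splitting as a free product; see Section~\ref{sec:indec}. By a theorem of Alvarez and Gaboriau \cite{AG}, this covers all free ergodic p.m.p.\ actions of non-amenable groups with vanishing first $\ell^2$-Betti number. Examples are infinite Kazhdan groups and non-amenable products of two infinite groups.

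\begin{theorem}\label{thm:main}
For every theory $\sigma$ there is a countable structure $\A_\sigma$ with the following properties.
\begin{enumerate}
\item[(a)] Every aperiodic $E\in\E_\sigma^r$ is $\A_\sigma$-structurable.
\item[(b)] If $(E,\mu)$ is indecomposable and $E\in\E_{\A_\sigma}^r$, then the restriction of $E$ to some invariant conull Borel set belongs to $\E_\sigma^r$.
\end{enumerate}
\end{theorem}

The structure $\A_\sigma$ codes a generic chordal graph. Each finite clique carries a finite piece of a model of $\sigma$, so that each infinite clique carries a whole model. The isomorphism type singles out no infinite clique. But an indecomposable relation must lie on one side of every separation of the graph by a finite clique, and these sides converge on an infinite clique.

The simplest instance of the construction gives an exact answer for treeability.

\begin{theorem}\label{thm:treeable}
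The class of aperiodic treeable countable Borel equivalence relations is Scott axiomatizable.
\end{theorem}

In general, indecomposability cannot be dropped from Theorem~\ref{thm:main}(b), however $\A_\sigma$ is chosen. The reason is that $\E_\A^r$ contains the Bernoulli shift of the free group $\mathbb F_2$, modulo a null set, as soon as it contains one free p.m.p.\ action of a non-amenable group (Proposition~\ref{prop:bernoulli}).

\begin{theorem}\label{thm:notscott}
Let $F$ be the orbit equivalence relation of the free part of the action of $\mathrm{SL}_2(\Z)$ on the torus $\mathbb T^2$, and let $\E_F$ be the least elementary class containing $F$. No countable structure $\A$ satisfies $\E_\A^r=\E_F^r$. In particular, there are elementary classes of aperiodic relations, and of compressible relations, that are not Scott axiomatizable.
\end{theorem}

We turn to universality. The literal converse of Marks's theorem fails for a simple reason: an infinite perfect matching structures every aperiodic relation \cite[7.4]{KM}. The real question is whether some weaker condition of the same kind is both necessary and sufficient. Theorem~\ref{thm:main} allows us to show that none is.

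\begin{theorem}\label{thm:complete}
There is a countable language $L$ for which each of the following subsets of $\Mod_\N(L)$ is $\Sig^1_2$-complete under Borel reductions:
\begin{enumerate}
\item[(i)] the set of $\A$ that structure every aperiodic countable Borel equivalence relation;
\item[(ii)] the set of $\A$ that structure every compressible countable Borel equivalence relation, that is, for which $E_{\infty\A}$ is universal.
\end{enumerate}
\end{theorem}

For comparison, having trivial definable closure is an analytic property of $\A$, and having a finite nonempty definable set is coanalytic. More generally, every property that is analytic or coanalytic in the expansion of $\A$ by its orbit equivalence relations on tuples is $\mathbf\Delta^1_2$. This includes the existence of formulas defining in $\A$ a model of a given theory. No such property characterizes (i) or (ii). The proof also answers a question from \cite[Section~9.2]{CK}: there is no greatest non-universal elementary class, and none even bounds the non-universal Scott axiomatizable classes (Corollary~\ref{cor:greatest}).

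We do not characterize the Scott axiomatizable classes, and Theorem~\ref{thm:main}(b) is only an almost-everywhere statement. Theorems \ref{thm:treeable}--\ref{thm:complete} involve no exceptional sets.

\medskip
Several earlier works are close to ours. Banerjee and Chen \cite{BC} translate each inclusion $\E_\sigma\subseteq\E_\tau$ into the existence of an interpretation that may use Lusin--Novikov functions and a separating family. Theorem~\ref{thm:complete} limits how far such a criterion can be simplified, even when $\tau$ is a Scott sentence. Obtaining $\Sig^1_2$-completeness from a rigid family of group actions and a uniformization problem is the method of Adams and Kechris \cite{AK}. Our rigidity lemma, Lemma~\ref{lem:rigid}, uses the central idea of Steifer's proof that Turing equivalence is not universal \cite{St}: approximate a homomorphism by a finite table, and overcome the errors by taking majorities along an expander. Steifer treats countable-to-one maps, whereas we need maps with uncountable fibers. Our construction of $\A_\sigma$ is a Fra\"iss\'e limit with respect to strong embeddings, based on the convexity in chordal graphs studied in \cite{FJ}. For the use of trees and cuts in the study of equivalence relations, see \cite{AS,AG,CPTT}.

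\medskip
\noindent\textbf{(B)} Section~\ref{sec:prelim} collects background. Section~\ref{sec:structure} constructs $\A_\sigma$ and proves Theorems \ref{thm:main}(a) and \ref{thm:treeable}. Section~\ref{sec:recover} proves Theorem~\ref{thm:main}(b), in a form with parameters. Theorems \ref{thm:notscott} and \ref{thm:complete} are proved in Sections \ref{sec:notscott} and \ref{sec:universal}. Section~\ref{sec:problems} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Our reference for descriptive set theory is \cite{K}. Numbering in \cite{CK} refers to the arXiv version.

\subsection{Structurability}

A Borel homomorphism from $E$ to $F$ is \defn{smooth} if the restriction of $E$ to the preimage of each point is smooth. Reductions and class-injective homomorphisms are smooth, and smooth homomorphisms are closed under composition \cite[Section~5.2]{CK}. We use the following facts.
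\begin{itemize}
\item The least elementary class $\E_F$ containing $F$ consists of the relations with a class-bijective homomorphism to $F$. The class $\E_F^r$ consists of those with a smooth homomorphism to $F$ \cite[Sections 4.3 and 5]{CK}.
\item Hyperfiniteness and treeability pull back along smooth homomorphisms \cite[Section~5.3]{CK}. An increasing union of smooth countable Borel equivalence relations is hyperfinite \cite[5.1]{DJK}.
\item $E_{\infty\sigma}$ is universal iff $\E_\sigma$ contains every compressible relation \cite[Sections 2.5 and 5.4]{CK}.
\end{itemize}
By Morleyization \cite[Section~8.1]{CK}, any theory can be put, without changing $\E_\sigma$, in the \defn{normal form}
\begin{equation}\label{eq:normal}
\bigwedge_{i\in\N}\forall\bar x\,\exists y\,\bigvee_{j\in\N}\phi_{ij}(\bar x,y).
\end{equation}
Here the language is $\{R_0,R_1,\dots\}$, each $\phi_{ij}$ is a finite conjunction of literals, and the length of $\bar x$ depends on $i$. We always include the conjunct $\exists y\,(y=y)$.

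\subsection{Bundles}

Let $E$ be a countable Borel equivalence relation on $X$. By a \defn{bundle} over $E$ we mean a standard Borel space $V$ with a countable-to-one Borel map to $X$. The \defn{fiber} $V_C$ over an $E$-class $C$ is the preimage of $C$. Borel subsets of bundles are bundles, as is the set of nonempty finite subsets of fibers. By the Lusin--Novikov theorem, quantification over a fiber preserves Borelness, and a nonempty $V_C$ can be enumerated in a Borel way from any point of $C$. If all fibers are nonempty, they are the classes of a relation on $V$ that is bireducible with $E$. We also use two standard facts.
\begin{enumerate}
\item[(B1)] The union of the classes $C$ for which $V_C$ is finite and nonempty is smooth.
\item[(B2)] Suppose that each $v\in V_C$ is assigned, in a Borel way, a finite subset of the fiber $W_C$ of another bundle. Then $V$ has a countable Borel partition such that distinct elements of one piece are assigned disjoint sets. (This follows from \cite[7.3]{KM}.)
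\end{enumerate}

\subsection{Indecomposable relations}\label{sec:indec}

Let $\mu$ be an ergodic invariant probability measure for $E$, and suppose that $E$ is not hyperfinite on any conull set. We say that $(E,\mu)$ is \defn{indecomposable} if, whenever $A\subseteq X$ has positive measure and $E|A=E_1*E_2$ is a free product of Borel subrelations, there are $i\in\{1,2\}$ and $B\subseteq A$ of positive measure with $E|B=E_i|B$.

Alvarez and Gaboriau \cite{AG} prove that a nowhere hyperfinite p.m.p.\ relation with vanishing first $L^2$-Betti number is freely indecomposable. In the ergodic case this is the condition above for $A=X$. Vanishing of the first $L^2$-Betti number passes to restrictions, and for a free action this number is that of the group \cite{G}. This justifies the examples in the introduction.

\section{The structure associated to a theory}\label{sec:structure}

\subsection{Convex sets in chordal graphs}

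Subsets of a graph carry the induced graph structure. The \defn{boundary} $\partial N$ of a set of vertices $N$ consists of the vertices outside $N$ that have a neighbor in $N$. A graph is \defn{chordal} if it has no induced cycle of length at least $4$. A set of vertices is \defn{convex} if it contains every induced path whose two ends it contains. A convex subset of a convex set is convex, and a convex subset of a connected graph is connected.

Call a nonempty countable graph \defn{tame} if it is connected and chordal, and every finite set of vertices is contained in a finite convex set. Complete graphs and trees are tame.

\begin{lemma}\label{lem:separate}
Any two distinct non-adjacent vertices of a tame graph $V$ lie in different components of $V\setminus S$, for some finite nonempty clique $S$.
\end{lemma}
\begin{proof}
Take a finite convex set $U$ containing the two vertices, and a minimal set $S$ separating them in $U$. It is nonempty since $U$ is connected, and it is a clique by Dirac's theorem on chordal graphs \cite{Di}. A shortest path between the two vertices in $V\setminus S$ would be induced, and so would lie in $U$.
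\end{proof}

\begin{lemma}\label{lem:glue}
Let $V$ be tame. For $i$ in a countable set $I$, let $U_i\subseteq V$ be finite, nonempty and convex, and let $G_i$ be a finite tame graph containing $U_i$ as a convex subset. Let $V'$ be obtained by gluing each $G_i$ to $V$ along $U_i$, with no further identifications or edges. Then $V'$ is tame, $V$ and all the $G_i$ are convex in $V'$, and every clique of $V'$ lies in $V$ or in some $G_i$.
\end{lemma}
\begin{proof}
Connectedness and the statement about cliques are clear. Let $N$ be a component of $G_i\setminus U_i$. Then $\partial N\subseteq U_i$ is a clique, since two non-adjacent vertices of $\partial N$ would be joined by an induced path through $N$. It follows that an induced cycle meeting $N$ lies in $N\cup\partial N\subseteq G_i$, so $V'$ is chordal. It also follows that
\[
\text{an induced path with neither end in $N$ avoids $N$.}\tag{$*$}
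\]
In particular $V$ is convex in $V'$.

Let $J\subseteq I$ be finite, and let $U\subseteq V$ be a finite convex set containing $U_i$ for $i\in J$. We claim that $U'=U\cup\bigcup_{i\in J}G_i$ is convex. By $(*)$, an induced path with ends in $U'$ lies in $V\cup U'$. A maximal segment of it outside $U'$ lies in $V\setminus U$, and the two vertices flanking this segment lie in $U$. This contradicts the convexity of $U$, so there is no such segment. Every finite subset of $V'$ lies in a set of the form $U'$, and each $G_i$ is of this form.
\end{proof}

\subsection{Decorated graphs}

Fix a theory $\sigma$ in the normal form \eqref{eq:normal}, and a countably infinite set $P$.

A \defn{condition} $p$ over $P$ consists of a finite set $\dom p\subseteq P\times\N$ and a finite set of statements $R_i(\bar a)$ or $\neg R_i(\bar a)$, with $\bar a$ from $\dom p$, containing no statement together with its negation. A condition $q$ \defn{$n$-extends} $p$ if it contains the domain and the statements of $p$, and for all $i<n$ and all tuples $\bar a$ from $\dom p$ of the appropriate lengths:
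\begin{itemize}
\item $q$ contains $R_i(\bar a)$ or $\neg R_i(\bar a)$;
\item for some $j$ and some $b\in\dom q$, the equalities and inequalities in $\phi_{ij}(\bar a,b)$ are true and its other literals belong to $q$.
\end{itemize}
A \defn{decorated graph} over $P$ is a tame graph $V$ with a map $\pi:V\to P$ and a condition $p(S)$ for each finite clique $S$ with $|S|\ge2$, such that
\[
S\subsetneq S'\implies p(S')\text{ $|S|$-extends }p(S).
\]
Embeddings of decorated graphs are embeddings of induced subgraphs that preserve $\pi$ and $p$. The map $\pi$ will serve to tie each vertex to a point of the underlying space.

\begin{lemma}\label{lem:model}
If $D$ is an infinite clique in a decorated graph, then the union of the conditions $p(S)$, $S\subseteq D$, is the atomic diagram of a model of $\sigma$ on a nonempty subset of $P\times\N$.
\end{lemma}
\begin{proof}
These conditions form a directed family, and each of them is $n$-extended by another one for every $n$.
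\end{proof}

An \defn{extension problem} in $V$ is a finite nonempty convex set $U\subseteq V$ together with a finite decorated graph $G$ that contains the decorated graph $U$ as a convex subset. We take the vertex set of $G$ to be $U\sqcup\{1,\dots,k\}$ for some $k$, so there are only countably many extension problems. Call $V$ \defn{generic} if for each of them there is an embedding of $G$ onto a convex subset of $V$ that is the identity on $U$.

\begin{proposition}\label{prop:generic}
Every decorated graph $V_0$ over $P$ has a canonical generic extension. Any two generic decorated graphs over $P$ are isomorphic.
\end{proposition}
\begin{proof}
Obtain $V_{n+1}$ from $V_n$ by gluing in one copy of $G$ for each extension problem $(U,G)$ in $V_n$. By Lemma~\ref{lem:glue}, $V_{n+1}$ is tame, it inherits a decoration, and $V_n$ and the copies of the graphs $G$ are convex in it. Hence $\bigcup_nV_n$ is a generic decorated graph.

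For uniqueness, go back and forth with isomorphisms between finite nonempty convex sets. Singletons are convex and carry no condition. In a generic graph $\pi$ is onto, since one can attach a leaf by an edge carrying the empty condition. So we can start with singletons. Given an isomorphism $U\to U'$ and a vertex $v$ on the side of $U$, choose a finite convex $G\supseteq U\cup\{v\}$. This defines an extension problem over $U'$, and genericity extends the isomorphism to $G$.
\end{proof}

\subsection{Coding vertices by pairs}

The generic graph will be too large to fit on the points of a p.m.p.\ relation, so we code its vertices by pairs. Let $V$ be generic over $P$, and let $Q$ be a countably infinite set disjoint from $P$. Call a map $c:[Q]^2\to V$ \defn{generic} if for all distinct $q_1,\dots,q_k\in Q$ and all $v_1,\dots,v_k\in V$ there is $q\notin\{q_1,\dots,q_k\}$ with $c\{q_i,q\}=v_i$ for each $i$. As for the random graph, such a map exists, is onto, and is unique up to a permutation of $Q$.

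The structure $\A_\sigma$ has universe $P\sqcup Q$, a predicate for $P$, and relations expressing
\[
c\{q,q'\}=c\{r,r'\},\qquad c\{q,q'\}\text{ is adjacent to }c\{r,r'\},\qquad \pi(c\{q,q'\})=a.
\]
It also has a $(2k+m)$-ary relation for each $k\ge2$, each $m$, and each condition $\rho$ over $\{1,\dots,m\}$. This relation says that $k$ given pairs code the $k$ vertices of a clique $S$, that $a_1,\dots,a_m\in P$ are distinct, and that $p(S)$ is the image of $\rho$ under $i\mapsto a_i$. By Proposition~\ref{prop:generic}, the isomorphism type of $\A_\sigma$ does not depend on $P$, $Q$, $V$ or $c$.

Suppose that $E$ carries an $\A_\sigma$-structure. Each class $C$ then determines a decorated graph $V_C$ over a subset of $C$. These graphs are the fibers of a bundle $V$, with Borel edges and decoration. Indeed, we can represent a vertex $v$ by the first pair that codes it in a Borel enumeration of $C^2$ from the point $\pi(v)$.

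The converse also holds.

\begin{lemma}\label{lem:complete}
Let $X=P\sqcup Q$ be a Borel partition such that $P$ and $Q$ meet each $E$-class in an infinite set. Suppose that there is a bundle whose fiber over each class $C$ is a decorated graph over $P\cap C$, with Borel edges and decoration. Then $E$ is $\A_\sigma$-structurable.
\end{lemma}
\begin{proof}
The extension problems in the fibers form a bundle. So the construction in Proposition~\ref{prop:generic}, applied to all fibers at once, gives a bundle $V$ of generic decorated graphs. Choose Borel maps $e_n:X\to V$ with $V_{[x]_E}=\{e_n(x):n\in\N\}$.

The Fra\"iss\'e limit of the finite tournaments with arrows colored by natural numbers has trivial definable closure. By Marks's theorem \cite[Theorem~1.11]{CK}, it structures $E|Q$. Put $c\{q,q'\}=e_n(q)$ when there is an arrow of color $n$ from $q$ to $q'$. Given $q_1,\dots,q_k$ and $v_1,\dots,v_k$ over one class, write $v_i=e_{n_i}(q_i)$ and take $q$ receiving an arrow of color $n_i$ from each $q_i$. This shows that $c$ is generic on each class.
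\end{proof}

A partition $X=P\sqcup Q$ as in the lemma exists whenever $E$ is aperiodic, by \cite[7.4]{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $E\in\E^r_\sigma$, there is a bundle $M$ over $E$ whose fibers $M_C$ are models of $\sigma$, with Borel relations. By Lusin--Novikov we may assume that $M_C\subseteq(P\cap C)\times\N$. Let $V_C$ be the complete graph on $P\cap C$, and let $\pi$ be the identity. Define $p(S)$ by recursion on $|S|\ge2$, as a condition that is true in $M_C$ and $|S|$-extends all the previously defined $p(S_0)$, $S_0\subsetneq S$. One exists since $M_C\models\sigma$, and the choice can be made Borel by Lusin--Novikov. Now apply Lemma~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:treeable}]
Let $\sigma$ have $\exists y\,(y\ne y)$ as its first conjunct. No condition $1$-extends another, so decorated graphs have no triangles. Being chordal and connected, they are trees. Thus every $\A_\sigma$-structurable relation is aperiodic and bireducible with a treeable relation, hence is treeable.

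Conversely, let $E$ be aperiodic with a Borel treeing. Give each edge the empty condition, and let $\pi:X\to P$ be any Borel map with $\pi(x)\mathrel Ex$. Lemma~\ref{lem:complete} applies.
\end{proof}

\section{Recovering the theory}\label{sec:recover}

Throughout this section, $E$ is an aperiodic relation on $X$ that belongs to $\E^r_{\A_\sigma}$. A reduction identifies its classes with the classes in an invariant Borel part of an $\A_\sigma$-structured relation $E'$. Under this identification, bundles over that part of $E'$ are bundles over $E$. So we have a bundle $V$ of decorated graphs over $E$, and the domains of their conditions also lie in a bundle over $E$.

\subsection{Cuts and orientations}

A \defn{cut} in $V_C$ is a nonempty connected set $K$ such that $\partial K$ is a finite nonempty clique. Its \defn{sides} are $K$ and $V_C\setminus K$. Both are connected, since every vertex outside $K$ can be joined to the clique $\partial K$ without entering $K$. A cut is a component of the complement of its boundary, so the cuts form a bundle.

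Assign to the two sides of each cut two distinct points of the corresponding class, in a Borel way. By (B2), we can partition the cuts into Borel families $\K_0,\K_1,\dots$ such that, within each family:
\begin{itemize}
\item distinct cuts have disjoint boundaries and are not complements of each other;
\item the assignment of points of $X$ to sides is injective.
\end{itemize}
An \defn{orientation} of $\K_n$ is a Borel choice of one side of each cut in $\K_n$, called its \defn{small} side. It is \defn{locally finite} over $C$ if each vertex of $V_C$ lies in only finitely many of these small sides.

\begin{lemma}\label{lem:orient}
If $(E,\mu)$ is indecomposable, then each $\K_n$ has an orientation that is locally finite over almost every class. Any two such orientations agree over almost every class.
\end{lemma}
\begin{proof}
If two orientations differ on infinitely many cuts in $V_C$, then each vertex of $V_C$ lies in infinitely many small sides of one of them. Since smooth sets are null, uniqueness follows from (B1).

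For existence, we may assume by ergodicity that $\K_n$ has cuts over almost every class. Fix such a class $C$. Only finitely many cuts in $\K_n$ separate two given vertices of $V_C$, since the boundaries of these cuts are disjoint and all meet a fixed path between the vertices. In particular, only finitely many sides lie between two given sides under inclusion.

Moreover, any two cuts $K\ne K'$ of $\K_n$ in $V_C$ are nested. Indeed, the clique $\partial K'$ misses $\partial K$, so it lies in one side of $K$. The other side of $K$ is connected and misses $\partial K'$, so it lies in one side of $K'$.

By Dunwoody's construction \cite[Section~II.1]{DD}, the sides are therefore the directed edges of a tree. Complementation reverses edges, and $H\supseteq H'$ iff some directed path without backtracking starts with $H$ and ends with $H'$.

Identify the set of all sides of cuts in $\K_n$ with its image $A\subseteq X$, which has positive measure. Let $E_1$ relate sides with the same initial node, and let $E_2$ relate each side to itself and its complement. Since we have a tree over each class, $E|A=E_1*E_2$. Take $B\subseteq A$ of positive measure with $E|B=E_i|B$. The relation $E_2$ is finite, so $i=1$. Thus $B$ selects one node of the tree over almost every class. Declare small the sides that point away from that node.

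To check local finiteness, fix a cut $K_0$ whose edge is incident to the selected node, and vertices $v_0\in K_0$ and $v_1\notin K_0$. Each small side lies in a side of $K_0$, so it omits $v_0$ or $v_1$. A small side containing a vertex $v$ thus separates $v$ from $v_0$ or from $v_1$, and there are finitely many of these.
\end{proof}

\subsection{The limiting clique}

The next step involves no measure.

\begin{lemma}\label{lem:union}
If $K,K'$ are cuts and $K\cup K'$ is connected, then $K\subseteq K'$ or $\partial(K\cup K')\subseteq\partial K$.
\end{lemma}
\begin{proof}
Suppose that $K$ misses $\partial K'$. Then $K$ meets $K'$, and being connected it is contained in $K'$. Otherwise the clique $\partial K'$ meets $K$, so $\partial K'\subseteq K\cup\partial K$. Then $\partial(K\cup K')\subseteq(\partial K\cup\partial K')\setminus K\subseteq\partial K$.
\end{proof}

\begin{proposition}\label{prop:split}
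Suppose that every $\K_n$ has an orientation that is locally finite over all classes. Then there is an invariant Borel partition $X=X_0\sqcup X_1$ such that $E|X_0$ is hyperfinite and $E|X_1\in\E^r_\sigma$.
\end{proposition}
\begin{proof}
We may discard countably many smooth invariant Borel sets, by putting them into $X_0$. We first arrange that
\[
\text{no $V_C$ is covered by finitely many small sides.}\tag{$**$}
\]
The finite covers of fibers by small sides form a bundle. By (B2), it can be split into countably many pieces so that the covers in one piece have no cut in common and use only finitely many of the families $\K_n$. By local finiteness, each piece contains only finitely many covers of any given $V_C$. So (B1) shows that $(**)$ fails only on a smooth set.

Call a cut $K$ small if the side $K$ is small. Let $O_n$ be the union of the small cuts in $\K_0\cup\dots\cup\K_n$, and put
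\[
D=V\setminus\bigcup_nO_n.
\]

\emph{Each $D_C$ is a clique.} Suppose that $v,w\in D_C$ are distinct and not adjacent. By Lemma~\ref{lem:separate}, there are disjoint cuts $K\ni v$ and $K'\ni w$. Neither is small. So their complements are small sides, and they cover $V_C$, contrary to $(**)$.

\emph{Each component of $O_n$ is a cut.} List the small cuts from $\K_0\cup\dots\cup\K_n$ that lie in the component as $K_0,K_1,\dots$, possibly with repetitions, so that each $U_j=K_0\cup\dots\cup K_j$ is connected. By $(**)$, $\partial U_j\ne\emptyset$. By induction and Lemma~\ref{lem:union}, each $U_j$ is a cut, and at each step with $U_{j+1}\neq U_j$,
\[
U_{j+1}=K_{j+1}\supseteq K_0\qquad\text{or}\qquad\partial U_{j+1}\subsetneq\partial U_j.
\]
The last inclusion is strict because the connected set $U_{j+1}$ must meet $\partial U_j$. The first alternative occurs finitely often, by local finiteness at a vertex of $K_0$. After its last occurrence the second can occur only finitely often. So the sequence $U_j$ stabilizes.

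Let $F_n$ be the equivalence relation on $V$ whose classes are the components of $O_n$ and the remaining singletons. It is smooth, since the cuts form a standard Borel space. The relations $F_n$ increase. If $D_C=\emptyset$, then every finite path in $V_C$ lies in some $O_n$, so $V_C$ is a single class of $\bigcup_nF_n$. Hence $E$ is hyperfinite on the union of the classes with $D_C=\emptyset$. It is smooth on the union of those with $D_C$ finite and nonempty.

Let $X_1$ be the union of the remaining classes. For $C\subseteq X_1$, Lemma~\ref{lem:model} turns $D_C$ into a model $M_C$ of $\sigma$. These models are the nonempty fibers of a bundle, with Borel relations. So $E|X_1$ is bireducible with a $\sigma$-structurable relation.
\end{proof}

Theorem~\ref{thm:main}(b) is the case of the following in which $T$ is a point.

\begin{theorem}\label{thm:param}
Let $T$ be a standard Borel space and $(Z,\mu)$ a standard probability space. Let $E=\bigsqcup_{t\in T}E_t$ be a countable Borel equivalence relation on $T\times Z$ such that each $(E_t,\mu)$ is indecomposable. If $E\in\E^r_{\A_\sigma}$, then $E|X_1\in\E^r_\sigma$ for some invariant Borel set $X_1\subseteq T\times Z$ all of whose sections over $T$ are conull.
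\end{theorem}
\begin{proof}
After discarding the finite classes, we may assume that $E$ is aperiodic. Fix $n$. An orientation of $\K_n$ over $\{t\}\times Z$ is coded by a subset of $Z$, namely the image of its small sides.

Let $\mathcal M$ be the measure algebra of $\mu$. There is a Borel subset of $\mathcal M\times Z$ whose section at each $o\in\mathcal M$ represents $o$; it can be obtained by martingale convergence along a generating sequence of finite partitions. Hence the set of pairs $(t,o)$ such that $o$ codes a locally finite orientation over almost every $E_t$-class is Borel. By Lemma~\ref{lem:orient} it is the graph of a function on $T$, which is therefore Borel. This gives one Borel orientation of $\K_n$ that is defined and locally finite over an invariant Borel set with conull sections.

Intersect these sets over $n$ and apply Proposition~\ref{prop:split}. Each section of the hyperfinite part $X_0$ is null, because $E_t$ is ergodic and is not hyperfinite on a conull set.
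\end{proof}

\section{Classes that are not Scott axiomatizable}\label{sec:notscott}

Let $\mathbb F_2=\langle b_1,b_2\rangle$ act on $\Omega=\R^{\mathbb F_2}$ by $(w\omega)(u)=\omega(uw)$, and give $\Omega$ the standard Gaussian product measure $\lambda$. Let $E_\Omega$ be the orbit equivalence relation of the free part. The next result is in the spirit of the Gaboriau--Lyons theorem \cite{GL}. It is much easier, since only a reduction is required.

\begin{proposition}\label{prop:bernoulli}
Suppose that $\E_\A^r$ contains the orbit equivalence relation of a free p.m.p.\ action $\Lambda\curvearrowright(X,\mu)$ of a non-amenable countable group. Then $\E^r_\A$ contains the restriction of $E_\Omega$ to an invariant conull Borel set.
\end{proposition}
\begin{proof}
Let $g$ reduce the orbit equivalence relation to an $\A$-structured relation $E'$, and let $A$ be the universe of $\A$. After discarding an invariant null set, choose isomorphisms $\varphi_x:\A\to[g(x)]_{E'}$ in a Borel way. Put $\alpha(\gamma,x)=\varphi_{\gamma x}^{-1}\varphi_x\in\Aut(\A)$. The action
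\[
\gamma(x,a)=(\gamma x,\alpha(\gamma,x)a)
\]
on $X\times A$ is free and preserves the product of $\mu$ with counting measure. It is smooth, as $\varphi_x(a)$ is a complete invariant. So $L^2(X\times A)$ is a multiple of the regular representation of $\Lambda$. By Kesten's theorem, some symmetric probability measure $m$ on $\Lambda$ acts on it with norm at most $1/4$.

Let $\nu$ be the distribution of $\alpha$ under $m\times\mu$. It is a symmetric measure on $\Aut(\A)$. The operator $M_\nu$ on $\ell^2(A)$ that averages over $\nu$ is the compression of the operator of $m$ to the functions not depending on $x$. Thus $\|M_\nu\|\le1/4$.

Choose Borel maps $\beta_1,\beta_2:\R\to\Aut(\A)$ that are independent, each with distribution $\nu$, under the Gaussian measure. Let $\beta$ be the cocycle on $\Omega$ with $\beta(b_i,\omega)=\beta_i(\omega(1))$. If $w$ is a reduced word of length $n$, then $\beta(w,\cdot)$ is a product of $n$ independent elements with distribution $\nu$. So for $a\in A$,
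\[
\sum_{w\ne1}\lambda\{\omega:\beta(w,\omega)a=a\}=\sum_{n\ge1}4\cdot3^{n-1}\langle M_\nu^n\delta_a,\delta_a\rangle<\infty.
\]
By Borel--Cantelli, there is an invariant conull Borel subset $\Omega_0$ of the free part such that each orbit of the action $w(\omega,a)=(w\omega,\beta(w,\omega)a)$ on $\Omega_0\times A$ meets each $\Omega_0\times\{a\}$ in a finite set. This action is therefore smooth, and its orbits $[\omega,a]$ form a standard Borel space.

Relate $[\omega,a]$ to $[\omega',a']$ when $\omega\mathrel{E_\Omega}\omega'$. The bijection $a\mapsto[\omega,a]$ carries $\A$ to a structure on a class of this relation. The structure depends only on the orbit of $\omega$, because $\beta$ takes values in $\Aut(\A)$. So the relation is $\A$-structurable, and $\omega\mapsto[\omega,a_0]$ reduces $E_\Omega|\Omega_0$ to it, for any fixed $a_0$.
\end{proof}

The next proof combines a deformation of the Bernoulli shift, as in \cite{P}, with the rigidity of the torus action exploited in \cite{CM}.

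\begin{lemma}\label{lem:torus}
Let $F$ be as in Theorem~\ref{thm:notscott}. There is no smooth homomorphism to $F$ from the restriction of $E_\Omega$ to an invariant conull Borel set.
\end{lemma}
\begin{proof}
Suppose that $f$ is one, and define $\alpha_i(\omega)\in\mathrm{SL}_2(\Z)$ by $f(b_i\omega)=\alpha_i(\omega)f(\omega)$. The fibers of $f$ are smooth, hence null.

For $0<\rho<1$, let $\lambda_\rho$ be the measure on $\Omega^2$ under which the pairs $(\omega(u),\omega'(u))$ are independent, each a pair of standard Gaussians with correlation $\rho$. It is invariant under the diagonal action. Nelson's hypercontractive inequality \cite{N} gives $\lambda_\rho(B\times B)\le\lambda(B)^{2/(1+\rho)}$ for Borel $B$. Partitioning $\mathbb T^2$ into sets whose preimages have arbitrarily small measure, we see that $f(\omega)\ne f(\omega')$ for $\lambda_\rho$-almost every pair. Let $v(\omega,\omega')\in[-\frac12,\frac12)^2\setminus\{0\}$ represent $f(\omega)-f(\omega')$.

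As $\rho\to1$, the values of any fixed measurable function at $\omega$ and at $\omega'$ become close in probability. So we can fix $\rho$ such that for $i=1,2$ the set
\[
A_i=\{(\omega,\omega'):\alpha_i(\omega)=\alpha_i(\omega')\text{ and }\|\alpha_i(\omega)v(\omega,\omega')\|_\infty<\tfrac12\}
\]
has measure greater than $1/2$. On $A_i$ we have $v(b_i\omega,b_i\omega')=\alpha_i(\omega)v(\omega,\omega')$. The relation $R$ generated by $b_1|A_1$ and $b_2|A_2$ has a treeing of cost greater than $1$, so it is not hyperfinite on any conull set \cite{KM}.

On an invariant conull set, $(\omega,\omega')\mapsto(f(\omega),\R v(\omega,\omega'))$ is a homomorphism from $R$ to the orbit equivalence relation of $\mathrm{SL}_2(\Z)$ on $\mathbb T^2\times\mathbb P^1(\R)$. It is smooth, since its first coordinate is the composite of a class-injective projection and $f$. The target is hyperfinite: the action on $\mathbb P^1(\R)$ is hyperfinite \cite[Section~1.4]{JKL}, and its stabilizers are $\{\pm1\}$ except at countably many points, where they are virtually cyclic. So $R$ is hyperfinite on a conull set, a contradiction.
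\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notscott}]
If $F\in\E_\A^r$, then $\E^r_\A$ contains a conull restriction of $E_\Omega$, by Proposition~\ref{prop:bernoulli}. By Lemma~\ref{lem:torus}, $\E_F^r$ does not. For the last statement take $\E_F$ and $\E_{F\times I_\N}$, where $I_\N=\N^2$. Both have closure $\E^r_F$ under reducibility.
\end{proof}

\section{The complexity of universality}\label{sec:universal}

\subsection{A rigid family of actions}

Let $G=\mathrm{SU}(2)$, with Haar measure $\mu$, and put $a_\theta=\operatorname{diag}(e^{2\pi i\theta},e^{-2\pi i\theta})$. Fix a compatible bi-invariant metric $d$ with $d(a_\theta,a_{\theta'})\le|\theta-\theta'|$. There is a finitely generated non-abelian free subgroup $\Gamma\le G$ whose left translation action has spectral gap \cite{BG}. Taking a power of a lazy averaging operator, we get $s_1,\dots,s_k\in\Gamma$, not necessarily distinct, such that $\varphi\mapsto\frac1k\sum_i\varphi(s_i\,\cdot)$ has norm at most $1/6$ on the functions in $L^2(G)$ of mean zero.

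Let $T$ be the set of irrationals in $(0,1)$. For $t\in T$, let $E_t$ be the orbit equivalence relation of the action
\[
(\gamma,n)\cdot z=\gamma za_t^n
\]
of $\Gamma\times\Z$ on $G$. The action is ergodic. It is essentially free, because conjugacy classes in $G$ are null. So $(E_t,\mu)$ is indecomposable. Put $E_*=\bigsqcup_{t\in T}E_t$, a relation on $T\times G$.

We show that a single value of a smooth homomorphism from $E_t$ determines $t$ up to countably many possibilities. As explained in the introduction, the method is adapted from \cite{St}.

\begin{lemma}\label{lem:prune}
Let $t\in T$, and let $Z_0\subseteq G$ be Borel with $\mu(Z_0)\ge7/8$. There is a Borel set $Z\subseteq Z_0$ of positive measure such that for each $z\in Z$ we have $s_iza_t\in Z$ for more than $k/2$ values of $i$.
\end{lemma}
\begin{proof}
The operator $M\varphi(z)=\frac1k\sum_i\varphi(s_iza_t)$ also has norm at most $1/6$ on functions of mean zero. If $\mu(B)\le1/4$, Chebyshev's inequality gives
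\[
\mu\{M1_B\ge\tfrac12\}\le16\cdot\tfrac1{36}\cdot\tfrac14<\tfrac18.
\]
So the increasing sets $B_0=G\setminus Z_0$ and $B_{h+1}=B_0\cup\{M1_{B_h}\ge\frac12\}$ all have measure at most $1/4$. Let $Z$ be the complement of their union.
\end{proof}

\begin{lemma}\label{lem:rigid}
For each countable Borel equivalence relation $(Y,F)$ there is a Borel set $J\subseteq Y\times T$, with all sections $J_y$ countable, that has the following property. If $t\in T$ and $f$ is a smooth homomorphism to $F$ from the restriction of $E_t$ to an invariant conull Borel set, then $\mu\{z:(f(z),t)\in J\}>0$.
\end{lemma}
\begin{proof}
Assume $Y\subseteq2^\N$, and write $F$ as the union of the graphs of Borel maps $g_0,g_1,\dots:Y\to Y$. Fix a countable dense subset of $G$ and a countable base for $G$ that is closed under finite unions.

A \defn{table} consists of a point $z_*$ of the dense set, rationals $\theta,\varepsilon>0$, an integer $m$, and finitely many triples $(W_l,n_l,w_l)$. Here $W_l$ is a basic open set, $n_l\in\N^k$ and $w_l\in2^m$. We require that
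\begin{enumerate}
\item[(1)] $d(W_l,W_{l'})>\theta$ whenever $n_l\ne n_{l'}$;
\item[(2)] $d(W_la_\theta,W_{l'})>\varepsilon$ whenever $w_l=w_{l'}$.
\end{enumerate}
There are countably many tables. Fix a table $\tau$. Say that $(z,y)\in G\times Y$ is \defn{listed} if $z\in W_l$ and $y|m=w_l$ for some $l$. Given $t$, its $i$-th \defn{successor} is
\[
(s_iza_t,\ g_{n_l(i)}(y)),
\]
which does not depend on $l$, by (1). Call a set of listed pairs \defn{$t$-closed} if for each of its members it contains the $i$-th successor for more than $k/2$ values of $i$. Let $J^\tau$ be the set of $(y,t)$ such that $(z_*,y)$ belongs to a $t$-closed set. The largest $t$-closed set is obtained by removing, $\omega$ times, the pairs with too few remaining successors. So $J^\tau$ is Borel. Put $J=\bigcup_\tau J^\tau$.

\medskip
\emph{The sections of $J^\tau$ are finite.} Suppose that $t,t'\in J^\tau_y$ and $0<t'-t<\varepsilon$. Two sets of more than $k/2$ indices intersect. So we can start at $(z_*,y)$ and take successors for $t$ and for $t'$, using the same index $i$ at each step, while staying in a $t$-closed set and a $t'$-closed set respectively. This gives listed pairs $(z_h,y_h)$ and $(z_h',y_h')$, for $h\in\N$, with
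\[
z_h'=z_ha_{h(t'-t)}.
\]
If $y_h=y_h'$ and $h(t'-t)\le\theta$, then $y_{h+1}=y'_{h+1}$ by (1). For $h=\lfloor\theta/(t'-t)\rfloor$ we therefore have $y_h=y_h'$ and $d(z_ha_\theta,z_h')<\varepsilon$. This contradicts (2).

\medskip
\emph{Every $f$ has a table.} Let $t$ and $f$ be as in the statement. For $z\in\dom f$, let $n(z)\in\N^k$ consist of the least indices such that $f(s_iza_t)=g_{n(z)(i)}(f(z))$. Choose a compact set $Z_1\subseteq\dom f$ of measure greater than $15/16$ on which $n$ is continuous. Choose $\delta>0$ so that points of $Z_1$ at distance at most $\delta$ have the same value of $n$.

For $z\in\dom f$, consider the set of $\theta\in\R/\Z$ with $za_\theta\in\dom f$ and $f(za_\theta)=f(z)$. Since $f$ is smooth, the orbit equivalence relation of the rotation by $t$ is smooth on this set. As $t$ is irrational, the set is null. By Fubini's theorem, there is $\theta_0\in(0,\delta)$ with $f(za_{\theta_0})\ne f(z)$ for almost all $z$. Now choose $m$ and a compact set $Z_0\subseteq Z_1$ of measure at least $7/8$ such that $z\mapsto f(z)|m$ is continuous on $Z_0$ and
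\[
za_{\theta_0}\in\dom f\quad\text{and}\quad f(za_{\theta_0})|m\ne f(z)|m\qquad\text{for all }z\in Z_0.
\]
Split $Z_0$ into finitely many compact sets $C_l$ according to the value $(n_l,w_l)$ of $(n(z),f(z)|m)$. If $n_l\ne n_{l'}$, then $d(C_l,C_{l'})>\theta_0$. If $w_l=w_{l'}$, then $C_la_{\theta_0}\cap C_{l'}=\emptyset$. By compactness, (1) and (2) hold for a rational $\theta$ close to $\theta_0$, a small $\varepsilon$, and small basic neighborhoods $W_l$ of the $C_l$. Choose $\eta>0$ such that each $W_l$ contains the $\eta$-neighborhood of $C_l$.

Take $Z\subseteq Z_0$ from Lemma~\ref{lem:prune}. Complete the table $\tau$ by choosing $z_*$ so that $\{z\in Z:d(z,z_*)<\eta\}$ has positive measure. For $z$ in this set, consider the pairs
\[
(\gamma z_*a_t^h,\ f(\gamma za_t^h)),\qquad\text{where }\gamma\in\Gamma,\ h\in\N,\ \gamma za_t^h\in Z.
\]
They are listed, since $d$ is bi-invariant. The $i$-th successor of the pair given by $(\gamma,h)$ is the pair given by $(s_i\gamma,h+1)$. So they form a $t$-closed set, which contains $(z_*,f(z))$. Hence $(f(z),t)\in J^\tau$.
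\end{proof}

\subsection{Coding a \texorpdfstring{$\Sig^1_2$}{Sigma-1-2} set}

The following fact is known; see \cite[Section~5]{AK}. We include a proof.

\begin{lemma}\label{lem:unif}
For every $\Sig^1_2$ set $\Xi\subseteq2^\N$ there is a Borel set $B\subseteq2^\N\times T\times2^\N$ such that $\xi\in\Xi$ iff some Borel map $u:T\to2^\N$ satisfies $(\xi,t,u(t))\in B$ for all $t$.
\end{lemma}
\begin{proof}
Identify $T$ with $2^\N$ by a Borel bijection. There are linear orders $<_{\xi,w}$ on $\N$, depending in a Borel way on $\xi,w\in2^\N$, such that $\xi\in\Xi$ iff $<_{\xi,w}$ is a well-order for some $w$. Let $(\xi,t,u)\in B$ if $u$ codes a real $w$ and a sequence of reals $(H_a)_{a\in\N}$ with
\[
H_a=\Bigl(t\oplus\bigoplus_{b<_{\xi,w}a}H_b\Bigr)'\qquad\text{for all }a,
\]
where $'$ is the Turing jump. If $\xi\in\Xi$, fix a witness $w$. The sequence $(H_a)$ then exists and is unique, so it is a Borel function of $t$.

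Suppose that $\xi\notin\Xi$ and that $u$ is such a Borel map. Take $t$ computing a code for $u$, so that $u(t)$ is hyperarithmetic in $t$. The order coded by $u(t)$ has a descending sequence $a_0,a_1,\dots$. We have $t\le_TH_{a_i}$ and $H_{a_{i+1}}'\le_TH_{a_i}$ for all $i$. By the theorem of Enderton and Putnam \cite{EP}, $H_{a_0}$ computes every real hyperarithmetic in $t$. In particular $u(t)'\le_TH_{a_0}\le_Tu(t)$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:reduction}
For every $\Sig^1_2$ set $\Xi\subseteq2^\N$ there is a Borel map $\xi\mapsto\A_\xi$ into the countable structures of a fixed language such that:
\begin{enumerate}
\item[(a)] if $\xi\in\Xi$, then every aperiodic countable Borel equivalence relation is $\A_\xi$-structurable;
\item[(b)] if $\xi\notin\Xi$, then $E_*\notin\E^r_{\A_\xi}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(Y,F)$, with $Y\subseteq2^\N$, be an invariantly universal countable Borel equivalence relation. Take $J$ from Lemma~\ref{lem:rigid} and $B$ from Lemma~\ref{lem:unif}. Choose Borel maps $t_n:Y\to T$ with $J_y\subseteq\{t_n(y):n\in\N\}$ for all $y$.

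Consider structures in which unary predicates assign to each element $a$ reals $\xi(a),y(a),u_0(a),u_1(a),\dots$. Let $\sigma_*$ say that $y$ is a bijection onto an $F$-class and that
\[
(\xi(a),\ t_n(y(a)),\ u_n(a))\in B\qquad\text{for all $a$ and $n$.}
\]
This is expressible in $L_{\omega_1\omega}$, as in \cite[Section~4.2]{CK}. Put $\sigma_*$ in normal form. For $\xi\in2^\N$, let $\sigma_\xi$ be obtained by interleaving the conjuncts of $\sigma_*$ with axioms saying, digit by digit, that $\xi(a)=\xi$ for all $a$. Let $\A_\xi=\A_{\sigma_\xi}$.

The language of $\A_\xi$ does not depend on $\xi$. Whether given finite data form a decorated graph is a Borel property of $\xi$. Run the construction of Proposition~\ref{prop:generic} from a single vertex, enumerate the resulting vertices, and use a fixed generic map $[\N]^2\to\N$. This gives a copy of $\A_\xi$ that depends on $\xi$ in a Borel way.

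If $\xi\in\Xi$, take $u$ as in Lemma~\ref{lem:unif}. Setting $y(a)=a$ and $u_n(a)=u(t_n(a))$ shows that $F$ is $\sigma_\xi$-structurable. Hence so is every countable Borel equivalence relation, and (a) follows from Theorem~\ref{thm:main}(a).

Conversely, suppose that $E_*\in\E^r_{\A_\xi}$. By Theorem~\ref{thm:param}, there are an invariant Borel set $X_1\subseteq T\times G$ with conull sections and a Borel reduction $h$ of $E_*|X_1$ to a $\sigma_\xi$-structured relation. Then $f=y\circ h$ is a reduction followed by a class-bijective homomorphism, so it is a smooth homomorphism to $F$. By Lemma~\ref{lem:rigid}, every section over $T$ of the Borel set
\[
\{(t,z)\in X_1:(f(t,z),t)\in J\}
\]
has positive measure. Uniformize it by a Borel map $t\mapsto z(t)$ \cite[18.7]{K}. Let $n(t)$ be least with $t_{n(t)}(f(t,z(t)))=t$. Then
\[
u(t)=u_{n(t)}\bigl(h(t,z(t))\bigr)
\]
is Borel and satisfies $(\xi,t,u(t))\in B$ for all $t$. So $\xi\in\Xi$.
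\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Take $\Xi$ to be $\Sig^1_2$-complete. The relation $E_*$ is bireducible with the compressible relation $E_*\times I_\N$. So the map in Theorem~\ref{thm:reduction} reduces $\Xi$ to both sets.

For the upper bound, each set consists of the $\A$ that structure one fixed relation $E$, namely the invariantly universal aperiodic or compressible one. Given an $\A$-structure on $E$, we can choose isomorphisms $\A\to[x]_E$ in a Borel way, since $\Aut(\A)$ has a Borel transversal in $S_\infty$ \cite[12.17]{K}. The statement that a real codes a Borel structure on $E$, together with such isomorphisms, is $\mathbf\Pi^1_1$ in that real and $\A$. So both sets are $\Sig^1_2$.
\end{proof}

\begin{corollary}\label{cor:greatest}
If $E_{\infty\tau}$ is not universal, then there is a countable structure $\A$ such that $E_{\infty\A}$ is not universal and $\E_\A\not\subseteq\E_\tau^r$.
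\end{corollary}
\begin{proof}
Use the notation of the proof of Theorem~\ref{thm:reduction}, with $\Xi$ complete. The relations $E_{\infty\sigma_\xi}$ are Borel uniformly in $\xi$. So $\{\xi:E_{\infty\sigma_\xi}\le_BE_{\infty\tau}\}$ is $\Sig^1_2$. It is disjoint from $\Xi$, and cannot be the whole complement of $\Xi$. Take $\xi$ in neither set. Then $E_{\infty\A_\xi}$ is not universal, while $E_{\infty\sigma_\xi}\times I_\N$ belongs to $\E_{\A_\xi}$ and not to $\E^r_\tau$.
\end{proof}

\section{Some open problems}\label{sec:problems}

The only obstruction to Scott axiomatizability that we have found comes from actions of free groups.

\begin{problem}
Let $\mathcal C$ be an elementary class that contains the treeable relations and is closed under reducibility and countable free products. Is the class of its aperiodic members Scott axiomatizable?
\end{problem}

\begin{problem}
Is every $\A_\sigma$-structurable relation a free product of a treeable relation and members of $\E_\sigma^r$?
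\end{problem}

A positive answer to the second problem would give one to the first. Section~\ref{sec:recover} finds one infinite clique in each class. In general one would have to select countably many of them, out of continuum many, in a Borel way.

\end{document}
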